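\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lev}{\mathrm{lev}}

\begin{document}

\title{Finite ray class field towers of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a number field of degree at least $26\,000$ and let $p$ be an odd prime dividing neither its class number nor its discriminant. We show that every finite $p$-group is a section of a \emph{finite} group $G_S(k)$, the Galois group of the maximal pro-$p$ extension of $k$ unramified outside a set $S$ of at most $13\,000$ tame primes. In particular, the finite ray $p$-class field towers over this one field have unbounded length, and so do the finite Hilbert $p$-class field towers of its cyclic $p$-extensions.
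\end{abstract}

\maketitle

\section{Introduction}

In 1963, Shafarevich \cite{Sh} estimated the generator rank $d$ and the relation rank $r$ of the group $G_S(k)=\Gal(k_S/k)$, where $k_S$ is the maximal pro-$p$ extension of a number field $k$ unramified outside a finite set $S$ of primes. If no prime of $S$ divides $p$, then $k_S$ is the union of a tower of ray $p$-class fields of finite degree, and the length of this tower is the derived length of $G_S(k)$. For $S=\emptyset$ one obtains the Hilbert $p$-class field tower. In the following year, Golod and Shafarevich \cite{GoSh} proved the inequality which, in its later sharpened form, says that $r>d^2/4$ for a nontrivial finite $p$-group. Thus the generator rank of a finite group $G_S(k)$ is bounded in terms of $k$ alone. For instance, it is at most $3$ when $k=\QQ$ and $p$ is odd. This leaves the question of whether the base field also bounds the \emph{length} of a finite tower.

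Much of what is known about finite groups $G_S(k)$ comes from explicit computation. Boston and Leedham-Green \cite{BoLG} used the $p$-group generation algorithm to study $G_S(\QQ)$ for $p=2$ and certain pairs of primes. Further examples are surveyed in \cite{Bo}, and Boston and Ellenberg \cite{BoEl} have given a heuristic for the groups that should occur. The ranks $d$ and $r$ do not by themselves bound the derived length, as is shown by the finite $p$-groups of Andozhskii and Tsvetkov \cite{AnTs} and of Bartholdi and Bush \cite{BaBu}. The difficulty lies in realizing such a family arithmetically, and \cite{BaBu} poses this problem for Hilbert towers of imaginary quadratic fields.

If the base field may be chosen freely, then there is no restriction at all. Ozaki \cite{Oz} proved that every finite $p$-group is the Galois group of the Hilbert $p$-class field tower of some number field, and quantitative versions have been given by Hajir, Maire and Ramakrishna \cite{HMR} and by Kim \cite{Ki}. These constructions build the group in successive layers and enlarge the base field as they go. They do not produce long finite towers over a field given in advance.

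As far as we know, no number field had been shown to have finite tame towers of unbounded length. We prove here that every field $k$ of degree at least $26\,000$ has them, for every odd prime $p$ not dividing its class number or discriminant. More is true: every finite $p$-group is a section (a quotient of a subgroup) of a finite group $G_S(k)$ with $|S|\le 13\,000$. It even occurs as a section of the Galois group of a finite Hilbert $p$-class field tower of a cyclic extension of $k$ inside $k_S$ (see Theorem~\ref{fields}).

We do not construct the tower layer by layer. We prescribe only a quotient $Q\rtimes(\ZZ/p^n)^2$ of its Galois group, where $Q$ has class $2$ and needs about $96p^n$ generators. The quadratic relations of $Q$ force the tower to stop. The other relations are unknown, but there are only $O(p^{2n})$ of them, and for large $n$ this is too few to make it stop early.

The paper is organized in three further sections. Section~2 contains the arithmetic. It recalls the bounds on $d$ and $r$ and realizes iterated split extensions with prescribed local behaviour and few ramified primes. In Section~3 we define $Q$ and study its descendants. In Section~4 we give a group theoretic criterion for a pro-$p$ group to be finite and to involve a given $p$-group (Theorem~\ref{main}), and we then find Galois groups that meet it.

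\section{Arithmetic of tame Galois groups}

Throughout the paper $p$ is an odd prime. Subgroups of profinite groups are closed and homomorphisms are continuous. For a pro-$p$ group $G$ we put $d(G)=\dim H^1(G,\Fp)$ and $r(G)=\dim H^2(G,\Fp)$. Any pro-$p$ presentation of $G$ has at least $r(G)$ relations.

In this section $k$ is a number field whose class number and discriminant are prime to $p$. Then $\Gal(k(\mu_{p^j})/k)=(\ZZ/p^j)^\times$ for all $j$, and in particular $\mu_p\not\subset k$. The space $V=\mathcal{O}_k^\times/\mathcal{O}_k^{\times p}$ has dimension $u_k$, the unit rank of $k$. We write $G_k$ for the absolute Galois group and $G_v$ for a decomposition group at a place $v$.

\begin{definition}
A prime $\fq$ of $k$ is {\em tame} if $N\fq\equiv1\pmod p$. For such a prime we denote by $\nu_\fq\colon V\to\Fp$ the reduction map to $(\mathcal{O}_k/\fq)^\times\otimes\Fp\cong\Fp$. It is well defined up to a nonzero scalar.
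\end{definition}

For tame $\fq$, the maximal pro-$p$ quotient of $G_\fq$ has the presentation
\begin{equation}\label{local}
\langle\,\tau_\fq,\varphi_\fq\mid\varphi_\fq\tau_\fq\varphi_\fq^{-1}=\tau_\fq^{N\fq}\,\rangle,
\end{equation}
where $\tau_\fq$ generates the inertia group and $\varphi_\fq$ lifts Frobenius \cite[Chapter 10]{Ko}. In the next statement, the formula for $d$ is class field theory and the bound for $r$ is due to Shafarevich. See \cite{Sh} and \cite[Chapter 11]{Ko}.

\begin{proposition}\label{ranks}
If $S$ is a finite set of tame primes, then
\[
d(G_S(k))=|S|-\dim\langle\nu_\fq:\fq\in S\rangle
\qquad\text{and}\qquad
r(G_S(k))\le|S|+u_k.
\]
\end{proposition}

So as long as the forms $\nu_\fq$ stay independent, a new prime contributes a relation \eqref{local} without raising the generator rank. Such primes are easy to find.

\begin{lemma}\label{primes}
Let $j_1,\dots,j_h$ be positive integers with $h\le u_k$. There are tame primes $\fq_1,\dots,\fq_h$ such that $v_p(N\fq_i-1)=j_i$ and the forms $\nu_{\fq_i}$ are linearly independent.
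\end{lemma}

\begin{proof}
Let $k'$ be obtained from $k(\mu_p)$ by adjoining $p$th roots of the units of $k$. Since $[k(\mu_p):k]$ is prime to $p$, Kummer theory gives $\Gal(k'/k(\mu_p))=\Hom(V,\mu_p)$. The group $\Gal(k(\mu_p)/k)$ acts on this through a nontrivial character, so $k'$ and $k(\mu_{p^\infty})$ are linearly disjoint over $k(\mu_p)$.

Choose linearly independent $f_1,\dots,f_h\in\Hom(V,\mu_p)$. By Chebotarev's theorem there is a prime $\fq_i\nmid p$ with a Frobenius element acting as $f_i$ on $k'$ and as $1+p^{j_i}$ on $\mu_{p^{j_i+1}}$. Then $v_p(N\fq_i-1)=j_i$, and $\nu_{\fq_i}$ has the same kernel as $f_i$.
\end{proof}

We next prescribe the behaviour of an extension at these primes. Grunwald problems for iterated semidirect products of abelian groups were treated by Harari \cite{Ha} and by Demarche, Lucchini Arteche and Neftin \cite{DLN}. The idea of using only one new ramified prime for each module generator comes from Kisilevsky and Sonn \cite{KiSo}. We need both features together, so we give the proof.

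\begin{lemma}\label{cocycle}
Let $\rho$ be a homomorphism from $G_k$ onto a finite $p$-group, and let $A\neq0$ be a module for this group of finite $p$-power order, generated by $a_1,\dots,a_h$. Let $\Sigma'$ be a finite set of places containing those above $p\infty$ and those ramified in $\rho$, and let $c_v\in H^1(G_v,A)$ be given for $v\in\Sigma'$. Then there are distinct tame primes $\fq_1,\dots,\fq_h\notin\Sigma'$ and a class $c\in H^1(G_k,A)$ such that
\begin{itemize}
\item[(a)] $c$ restricts to $c_v$ for all $v\in\Sigma'$ and is unramified outside $\Sigma'\cup\{\fq_1,\dots,\fq_h\}$;
\item[(b)] $\rho(G_{\fq_i})=1$, and $c$ maps some inertia group at $\fq_i$ into the cyclic group $\langle a_i\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p^f$ be the exponent of $A$, put $A^*=\Hom(A,\mu_{p^f})$, and fix a group isomorphism $\iota\colon\mu_{p^f}\to p^{-f}\ZZ/\ZZ$. Let $\mathcal{X}\subseteq H^1(G_k,A^*)$ be the finite group of classes unramified outside $\Sigma'$. We write $\langle\ ,\ \rangle_v$ for the local Tate pairing.

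Let $K_0$ be the field generated by $\mu_{p^f}$ and the fixed field of $\ker\rho$. The group $\Gal(K_0/k)$ has a central subgroup of order $p-1$ with no nonzero fixed points on $A^*$. Hence $H^1(\Gal(K_0/k),A^*)=0$, and restriction to $K_0$ is injective on $\mathcal{X}$. The restricted classes are $G_k$-equivariant homomorphisms. Their common kernel defines a finite Galois extension $K_1/k$ for which $D=\Gal(K_1/K_0)$ is abelian.

For $\delta\in D$ and $a\in A$ define a character $\{\delta,a\}$ of $\mathcal{X}$ by $\xi\mapsto\iota(\xi(\delta)(a))$. No nonzero $\xi$ is killed by all of these, so they generate the dual of $\mathcal{X}$. The symbol is biadditive, and $\{\delta,\sigma a\}=\chi(\sigma)\{\sigma^{-1}\delta,a\}$ for $\sigma\in G_k$, where $\chi$ is the cyclotomic character. Every character of $\mathcal{X}$ therefore has the form $\sum_i\{\delta_i,a_i\}$. Choose the $\delta_i$ so that
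\[
\sum_{v\in\Sigma'}\langle c_v,\xi\rangle_v+\sum_{i=1}^h\{\delta_i,a_i\}(\xi)=0\qquad\text{for all }\xi\in\mathcal{X}.
\]

Now choose distinct primes $\fq_i\notin\Sigma'$, and decomposition groups at them, with Frobenius $\delta_i$ in $K_1/k$. They split completely in $K_0$, so they are tame and $G_{\fq_i}$ acts trivially on $A$ and $\mu_{p^f}$. By local duality \cite[(7.2.6)]{NSW} there is $\theta_i\in\Hom(G_{\fq_i},\ZZ/p^f)$ whose pairing with each unramified $\eta\in\Hom(G_{\fq_i},\mu_{p^f})$ equals $\iota(\eta(\varphi_{\fq_i}))$. Put $c_{\fq_i}=\theta_ia_i$. Then $\langle c_{\fq_i},\xi\rangle_{\fq_i}=\{\delta_i,a_i\}(\xi)$ for $\xi\in\mathcal{X}$. Thus the family $(c_v)$, indexed by $S'=\Sigma'\cup\{\fq_1,\dots,\fq_h\}$, is orthogonal to $\mathcal{X}$.

By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the images in $\bigoplus_{v\in S'}H^1(G_v,A)$ and $\bigoplus_{v\in S'}H^1(G_v,A^*)$ of the global classes unramified outside $S'$ are exact annihilators of each other. So are the two groups of unramified local classes at each $\fq_i$ \cite[(7.2.15)]{NSW}. It follows that a family orthogonal to $\mathcal{X}$ differs from the image of a global class $c$, unramified outside $S'$, only by unramified classes at the $\fq_i$. This class $c$ satisfies (a) and (b).
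\end{proof}

\begin{definition}
A subset $Y$ of a finite $p$-group $E$ is a {\em split generating set} if there are subgroups $1=E_{-1}<E_0<\dots<E_l=E$ and a partition $Y=Y_0\cup\dots\cup Y_l$ such that $E_i=A_i\rtimes E_{i-1}$, where $A_i$ is abelian and is generated by $Y_i$ as an $E_{i-1}$-module.
\end{definition}

\begin{proposition}\label{realize}
Let $Y$ be a split generating set of $E$. Let $\Sigma$ be a finite set of tame primes and let $\rho_\fq\colon G_\fq\to E$, for $\fq\in\Sigma$, be homomorphisms whose images together generate $E$. Then there are a set $S\supseteq\Sigma$ of $|\Sigma|+|Y|$ tame primes and an epimorphism $\rho\colon G_S(k)\to E$ such that
\begin{itemize}
\item[(a)] for $\fq\in\Sigma$, the restriction of $\rho$ to $G_\fq$ is conjugate to $\rho_\fq$;
\item[(b)] for $\fq\in S\setminus\Sigma$, the element $\rho(\tau_\fq)$ is conjugate to a power of an element of $Y$.
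\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi_i\colon E\to E_i$ be the retraction given by the semidirect decompositions. Starting from the trivial map $\rho_{-1}$, we construct epimorphisms $\rho_i\colon G_k\to E_i$ that are trivial on $G_v$ for $v\mid p\infty$ and conjugate to $\pi_i\rho_\fq$ on $G_\fq$ for $\fq\in\Sigma$.

Suppose $\rho_{i-1}$ has been found. After conjugating each $\rho_\fq$ by an element of $E_{i-1}$, we can write $\pi_i\rho_\fq(\sigma)=c_\fq(\sigma)\rho_{i-1}(\sigma)$ for $\sigma\in G_\fq$, where $c_\fq$ is a cocycle with values in $A_i$. Let $\Sigma'$ consist of $\Sigma$, the places above $p\infty$, and the primes added in earlier steps. Put $c_v=0$ for $v\in\Sigma'\setminus\Sigma$. Lemma~\ref{cocycle} provides $|Y_i|$ new primes and a global cocycle $c$, and we define $\rho_i(\sigma)=c(\sigma)\rho_{i-1}(\sigma)$.

Cohomologous cocycles give conjugate homomorphisms. So $\rho_i$ has the required restrictions at $\Sigma$, and at the other places of $\Sigma'$ it is locally conjugate to $\rho_{i-1}$. Outside $\Sigma'$ it ramifies only at the new primes, where (b) holds. Its image contains a conjugate of each $\pi_i\rho_\fq(G_\fq)$, hence generates $E_i$ modulo the Frattini subgroup, hence equals $E_i$. The last map $\rho_l$ is the required $\rho$.
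\end{proof}

\begin{example}\label{base}
For a given $k$, the assumptions of this section exclude only finitely many $p$. For a given $p$, they hold for fields of arbitrarily large degree. Indeed, let $q\equiv1\pmod{p^a}$ be a prime and let $k$ be the subfield of degree $p^a$ in $\QQ(\mu_q)$. Only $q$ ramifies in $k$, so the class number is prime to $p$ by \cite[Theorem 10.4]{Wa}.
\end{example}

\section{A family of $p$-groups and their descendants}

We write $\gamma_j(G)$ for the lower central series of a pro-$p$ group $G$. We also put $P_1(G)=G^p[G,G]$ and $P_2(G)=P_1(G)^p[G,P_1(G)]$. These two subgroups are open when $G$ is finitely generated. The following terminology is that of the $p$-group generation algorithm \cite{Ob}, extended to groups which might be infinite.

\begin{definition}
Let $Q$ be a finite $p$-group with $P_2(Q)=1$. A {\em descendant} of $Q$ is a finitely generated pro-$p$ group $N$ with $N/P_2(N)\cong Q$.
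\end{definition}

All the objects defined below depend on an integer $n\ge1$. Put
\[
m=p^n-1,\qquad W=\Fp[s]/(s^m),\qquad T=\langle t_1,t_2\rangle\cong(\ZZ/p^n)^2.
\]
Let $t_1$ and $t_2$ act on $W$ as multiplication by $1+s$ and $1-s$. The second operator is there to make many commutator relations follow from a few, as in Baumslag's finitely presented metabelian group \cite{Ba}.

\begin{lemma}\label{module}
We have $W\cong\Fp[T]/(t_1+t_2-2,\,(t_1-1)^m)$. Under the diagonal action, $W\otimes W$ is generated by $1\otimes1$ and $1\otimes s$, and the submodule generated by $1\otimes1$ is the span of the tensors $\alpha\otimes\alpha$ with $\alpha\in W$.
\end{lemma}

\begin{proof}
The first statement follows on putting $s=t_1-1$. Write $W\otimes W=\Fp[s_1,s_2]/(s_1^m,s_2^m)$. Then $t_1$ and $t_2$ act as $1\pm(s_1+s_2)+s_1s_2$. Since $p$ is odd, $\Fp[T]$ acts through the image of the ring of all symmetric polynomials. Over that ring $\Fp[s_1,s_2]$ is generated by $1$ and $s_2$. Finally, the symmetric tensors are spanned by those of the form $\alpha\otimes\alpha$.
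\end{proof}

Let $B$ be a trivial $\Fp[T]$-module with basis $b_1,b_2$, and put $U=B\otimes W$. Consider the $12$ {\em vertices} $u\in\ZZ/3\times\{1,2,3,4\}$, and call the first coordinate the {\em level} $\lev(u)$. An {\em arrow} is a pair $(u,v)$ with $\lev(v)=\lev(u)+1$. There are $48$ arrows. For each of them take a copy $e_{uv}(U)$ of $U$, and let
\[
M=\bigoplus_{(u,v)}e_{uv}(U).
\]
This module is a direct sum of $96$ copies of $W$. Let $X$ be the set of their generators $e_{uv}(b_i\otimes1)$.

Let $R\subseteq\bigwedge^2M$ be the subspace spanned by the following elements, where all pairs of subscripts are arrows, $a,a'\in U$, $b,b'\in B$ and $\alpha\in W$:
\begin{align}
&e_{uv}(a)\wedge e_{u'v'}(a')\qquad\text{with $v\ne u'$ and $v'\ne u$},\tag{R1}\\
&e_{uv}(a)\wedge e_{vw}(a')-e_{uv'}(a)\wedge e_{v'w}(a'),\tag{R2}\\
&e_{uv}(b\otimes\alpha)\wedge e_{vw}(b'\otimes\alpha).\tag{R3}
\end{align}
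It is stable under $T$. Put $Z=(\bigwedge^2M)/R$.

\begin{definition}
Let $Q$ be the set $M\oplus Z$ with the group law
\[
(x,z)(x',z')=\bigl(x+x',\,z+z'+\tfrac12\,x\wedge x'\bigr),
\]
and let $E=Q\rtimes T$. We identify $x\in M$ with $(x,0)\in Q$.
\end{definition}

The group $Q$ has exponent $p$, its derived subgroup $Z$ is central, and the commutator of $x,x'\in M$ is the class of $x\wedge x'$. In particular $P_2(Q)=1$.

\begin{lemma}\label{split}
We have $d(E)=98$, and $Y=\{t_1,t_2\}\cup X$ is a split generating set of $E$ with $98$ elements.
\end{lemma}

\begin{proof}
The Frattini quotient of $E$ is $T/T^p\times M/sM$, which has rank $2+96$. Write $M=M_0\oplus M_1\oplus M_2$, where $M_i$ comes from the arrows starting at level $i$. By (R1) we have $\bigwedge^2M_i\subseteq R$, and every other listed element of $R$ lies in a single summand $M_i\wedge M_j$. Hence $Z=Z_{01}\oplus Z_{02}\oplus Z_{12}$, where $Z_{ij}$ is the image of $M_i\wedge M_j$. The subgroups
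\[
A_0=T,\qquad A_1=M_0,\qquad A_2=M_1\oplus Z_{01},\qquad A_3=M_2\oplus Z_{02}\oplus Z_{12}
\]
are abelian, and $E_i=A_i\cdots A_0$ satisfies $E_i=A_i\rtimes E_{i-1}$. For $i\ge1$, the set $X\cap M_{i-1}$ generates $M_{i-1}$ under $T$, and commutators with the earlier $M_j$ give the rest of $A_i$.
\end{proof}

We now list the relations of $E$ which will be supplied by tame primes. Their number is bounded independently of $n$.

\begin{definition}\label{tests}
The {\em test pairs} are the following pairs of elements of $E$. Here $x\in X$, $b,b'\in\{b_1,b_2\}$ and $\alpha\in\{1,s\}$.
\begin{itemize}
\item[1.] $\bigl(e_{uv}(b\otimes1),\ e_{u'v'}(b'\otimes\alpha)\bigr)$ with $v\ne u'$ and $v'\ne u$. We take one ordering of each unordered pair of the $96$ summands of $M$, equal summands being allowed.
\item[2.] $\bigl(e_{uv}(b\otimes1)+e_{uv'}(b\otimes1),\ e_{vw}(b'\otimes\alpha)-e_{v'w}(b'\otimes\alpha)\bigr)$, with one ordering of each pair $v\ne v'$.
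\item[3.] $\bigl(e_{uv}(b\otimes1),\ e_{vw}(b'\otimes1)\bigr)$.
\item[4.] $(t_1,t_2)$ and $(xt_1,\,x^{-1}t_2)$.
\end{itemize}
The {\em test elements} are $t_1$, $t_2$, and the elements $x$ and $xt_1$ for $x\in X$. A {\em test triple} is either $(g,g',n+1)$, where $(g,g')$ is a test pair, or $(g,1,j)$, where $g$ is a test element of order $p^j$.
\end{definition}

The number of test triples is at most
\[
96\cdot97+48\cdot6\cdot8+192\cdot4+97+194=12\,675.
\]
By Lemma~\ref{module}, the elements $g\wedge g'$ for the test pairs of types 1--3 generate $R$ as a $T$-module. (For type 2, note that $g\wedge g'$ is an element (R2) plus elements (R1).) In particular these pairs commute.

If $x$ lies in any $\Fp[T]$-module, then in the semidirect product of that module with $T$ we have
\begin{equation}\label{linear}
\begin{aligned}
{}[xt_1,\,x^{-1}t_2]=1&\iff(t_1+t_2-2)\cdot x=0,\\
(xt_1)^{p^n}=1&\iff(t_1-1)^m\cdot x=0.
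\end{aligned}
\end{equation}
The second line uses the identity $1+t+\dots+t^{p^n-1}=(t-1)^m$ in characteristic $p$. So the pairs of type 4 also commute, and $xt_1$ has order $p^n$ for $x\in X$. It follows that every test triple $(g,g',j)$ satisfies
\begin{equation}\label{triple}
[g,g']=1,\qquad g^{p^j}=1,\qquad g^{p^n}=1.
\end{equation}

\begin{lemma}\label{central}
Let $\widetilde E\to E$ be a central extension with kernel $C$ of order $p$, and suppose that the preimage $\widetilde Q$ of $Q$ satisfies $P_2(\widetilde Q)=1$. If every test pair lifts to a commuting pair and every test element lifts to an element of the same order, then $d(\widetilde E)=99$.
\end{lemma}

\begin{proof}
Since $C$ is central of order $p$, the hypotheses hold for all choices of lifts. Lifts of $t_1$ and $t_2$ generate a copy of $T$, so $\widetilde E=\widetilde Q\rtimes T$.

The subgroup $P_1(\widetilde Q)C$ is central in $\widetilde Q$ and has exponent $p$, and the quotient by it is $M$. Commutation therefore defines a surjective $T$-linear map $\bigwedge^2M\to[\widetilde Q,\widetilde Q]$. This map kills $R$, because the test pairs of types 1--3 lift to commuting pairs. Its composite with the projection to $Z$ has kernel exactly $R$. Hence $[\widetilde Q,\widetilde Q]\cap C=1$, and $\widetilde M=\widetilde Q^{ab}$ is an extension of $M$ by $C$.

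For each $x\in X$ choose a lift $\tilde x\in\widetilde M$. It has order $p$, so $\widetilde M$ is an $\Fp[T]$-module. Applying \eqref{linear} in the quotient $\widetilde M\rtimes T$ of $\widetilde E$, we see that $\tilde x$ is killed by $t_1+t_2-2$ and by $(t_1-1)^m$. By Lemma~\ref{module}, the assignment $x\mapsto\tilde x$ extends to a $T$-linear section $M\to\widetilde M$. Thus $\widetilde E/[\widetilde Q,\widetilde Q]\cong C\times(M\rtimes T)$, which has generator rank $99$.
\end{proof}

The remaining two results concern the descendants of $Q$. In the first we derive Steinberg relations in all degrees from those in degree two, by an induction familiar from presentations of Steinberg groups (compare \cite{KrMc}).

\begin{proposition}\label{finite}
Every descendant of $Q$ is finite.
\end{proposition}

\begin{proof}
Let $N$ be a descendant. Then $N^{ab}/p^2N^{ab}\cong M$ has exponent $p$, so $N^{ab}\cong M$. All the lower central factors of $N$ are therefore finite elementary abelian groups, and $P_2(N)=\gamma_3(N)$. So $L=\bigoplus_j\gamma_j(N)/\gamma_{j+1}(N)$ is a graded Lie algebra over $\Fp$, generated by $L_1=M$, in which the relations $R$ hold. It suffices to show that $L_j=0$ for $j>2m$.

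Let $\mathbf a=a_1\dots a_j$ be a nonempty word with letters in $U$, and let $u\ne w$ be vertices with $\lev(w)=\lev(u)+j$. We claim that elements $e_{uw}(\mathbf a)\in L_j$ can be defined, extending those given for $j=1$, so that
\begin{align}
[e_{uv}(\mathbf a),e_{u'v'}(\mathbf a')]&=0&&\text{if $v\ne u'$ and $v'\ne u$},\tag{S1}\\
[e_{uv}(\mathbf a),e_{vw}(\mathbf a')]&=e_{uw}(\mathbf a\mathbf a')&&\text{if $u\ne w$}.\tag{S2}
\end{align}
We use induction on the total degree $j$. For $j=2$ the claim is (R1) and (R2). Let $j\ge3$ and fix $\mathbf a$, $u$ and $w$. For $0<i<j$ and a vertex $v\notin\{u,w\}$ of level $\lev(u)+i$, put
\[
c(i,v)=[e_{uv}(a_1\dots a_i),\,e_{vw}(a_{i+1}\dots a_j)].
\]
Suppose that $i\le j-2$ and that $v'\notin\{u,w\}$ has level $\lev(v)+1$. By induction, the second entry equals $[e_{vv'}(a_{i+1}),e_{v'w}(a_{i+2}\dots a_j)]$, and the first entry commutes with $e_{v'w}(a_{i+2}\dots a_j)$. The Jacobi identity gives $c(i,v)=c(i+1,v')$. As $v$ and $v'$ are arbitrary and $j\ge3$, all the $c(i,v)$ coincide. We call their common value $e_{uw}(\mathbf a)$, and (S2) holds in degree $j$.

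For (S1) in degree $j$, we may assume by symmetry that $\mathbf a=a_1\mathbf a''$ has length at least $2$. Each level has four vertices, so there is a vertex $w\notin\{v,u',v'\}$ of level $\lev(u)+1$. Then $e_{uv}(\mathbf a)=[e_{uw}(a_1),e_{wv}(\mathbf a'')]$, and by induction both entries commute with $e_{u'v'}(\mathbf a')$. This proves the claim.

By (S2), the element $e_{uw}(\mathbf a)$ is multilinear in the letters of $\mathbf a$. By (R3) and (S2), it vanishes when two adjacent letters have the form $b\otimes\alpha$ and $b'\otimes\alpha$. It is thus alternating in the $W$-components of the letters, and so it vanishes when $\mathbf a$ has length greater than $\dim W=m$.

Put $h_{uv}(\mathbf a,\mathbf a')=[e_{uv}(\mathbf a),e_{vu}(\mathbf a')]$. It remains to show that the span $L'$ of the elements $e$ and $h$ is all of $L$. By (S1) and (S2), the bracket of two elements $e$ lies in $L'$. Consider the bracket of $e_{u'v'}(a)$ with $h_{uv}(\mathbf a,\mathbf a')$. If $\{u',v'\}\ne\{u,v\}$, then the brackets of $e_{u'v'}(a)$ with $e_{uv}(\mathbf a)$ and with $e_{vu}(\mathbf a')$ are zero or, up to sign, elements $e$. The Jacobi identity then puts our bracket in $L'$. Suppose that $\{u',v'\}=\{u,v\}$. The degree of $h_{uv}(\mathbf a,\mathbf a')$ is divisible by $3$, so we may assume that $\mathbf a=a_1\mathbf a''$ has length at least $2$. For $w\ne v$ of level $\lev(u)+1$, the Jacobi identity gives
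\[
h_{uv}(\mathbf a,\mathbf a')=h_{uw}(a_1,\mathbf a''\mathbf a')+h_{wv}(\mathbf a'',\mathbf a'a_1),
\]
and we are back in the previous case. Hence $L'$ contains $M$ and is stable under brackets with $M$, so $L'=L$.
\end{proof}

In the opposite direction, a descendant with few relations has to be complicated.

\begin{proposition}\label{large}
Let $H$ be a finite $p$-group and let $\kappa>0$. If $n$ is sufficiently large in terms of $H$ and $\kappa$, then for every descendant $N$ of $Q$ with $r(N)\le\kappa p^{2n}$, the group $H$ is a section of $[N,N]$.
\end{proposition}

\begin{proof}
Let $F$ be the free pro-$p$ group on a basis of $M$, and choose an epimorphism $F\to N$ lifting this basis. Its kernel is normally generated by $r(N)$ elements $r_i$. By the Magnus isomorphism \cite[Chapter 7]{Ko}, which sends the generator belonging to a basis vector $x$ to $1+x$, we identify $\Fp[[F]]$ with the completed tensor algebra of $M$. Let $\fm$ be its augmentation ideal. The kernel $J$ of $\Fp[[F]]\to\Fp[[N]]$ is the closed ideal generated by the elements $r_i-1$.

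The group $F/F^p\gamma_3(F)$ is $M\oplus\bigwedge^2M$, with the law used to define $Q$, and the image of $r_i$ in it lies in $R$. Since $p\ge3$, we have $F^p\gamma_3(F)\subseteq1+\fm^3$. Hence $r_i-1\in\fm^2$, and its quadratic term lies in $R$, where we identify $x\wedge y$ with $xy-yx$.

\smallskip
\emph{Step 1: the relations have small image in a matrix algebra.}
Consider the graded associative algebra
\[
\mathcal{A}=\bigoplus_{j\ge0}B^{\otimes j}\otimes{\textstyle\bigwedge^j}W,\qquad
(\beta\otimes\omega)(\beta'\otimes\omega')=\beta\beta'\otimes(\omega\wedge\omega').
\]
It is generated by $\mathcal{A}_1=U$. Let $\epsilon_{uv}$ be the matrix units indexed by the vertices, and let $\psi$ be the homomorphism from the tensor algebra of $M$ to $\mathrm{Mat}_{12}(\mathcal{A})$ given by $\psi(e_{uv}(a))=a\epsilon_{uv}$. Inspection of (R1)--(R3) shows that $\psi(R)=0$.

Let $J_j=M^{\otimes j}\cap(J+\fm^{j+1})$. This space lies in the span of the degree $j$ components of the elements $\mu(r_i-1)\mu'$, where $\mu,\mu'$ are monomials with $\deg\mu+\deg\mu'\le j-2$. If $\deg\mu+\deg\mu'=j-2$, the component is killed by $\psi$. Counting the others, we obtain
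\begin{equation}\label{count}
\dim\psi(J_j)\le\kappa(m+1)^2\sum_{i=0}^{j-3}(i+1)(96m)^i\le\kappa_j\,m^{j-1},
\end{equation}
where $\kappa_j$ depends only on $\kappa$ and $j$.

\smallskip
\emph{Step 2: a subalgebra that avoids the relations.}
Write $H$ as a quotient of a free pro-$p$ group $F'$ on generators $z_1,\dots,z_h$. Identify $\Fp[[F']]$ with the algebra of noncommutative power series in $\zeta_i=z_i-1$. The augmentation ideal of $\Fp[H]$ is nilpotent. So there is $c\ge1$ such that an element $z\in F'$ maps to $1$ in $H$ whenever $z-1$ has no terms of degree at most $c$. Fix a positive multiple $l$ of $3$ with $2^l\ge hc$. These choices depend only on $H$.

For $I\subseteq\{0,\dots,m-1\}$, let $\omega_I$ be the wedge product of the $s^i$ with $i\in I$, taken in increasing order. The space $\mathrm{Mat}_{12}(\mathcal{A}_j)$ has the basis $(\beta\otimes\omega_I)\epsilon_{uv}$, where $\beta$ is a word of length $j$ in $b_1,b_2$ and $|I|=j$. Call $I$ the {\em support} of this basis element, and order the basis in any way. Exactly $\dim\psi(J_j)$ basis elements occur as leading terms of nonzero elements of $\psi(J_j)$.

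Assume $m\ge cl$ and choose a subset $\Omega\subseteq\{0,\dots,m-1\}$ of size $cl$ uniformly at random. It contains a given set of size $j$ with probability at most $(cl/m)^j$. By \eqref{count}, the probability that it contains the support of one of these leading terms, in some degree $j\le cl$, is at most
\[
\frac1m\sum_{j=1}^{cl}\kappa_j(cl)^j .
\]
This is less than $1$ for large $n$. We can therefore fix $\Omega$ with the following property.
\begin{itemize}
\item[$(*)$] For $1\le j\le cl$, no nonzero element of $\psi(J_j)$ has all of its terms supported in $\Omega$.
\end{itemize}

\smallskip
\emph{Step 3: the subgroup.}
Partition $\Omega$ into sets $I_1,\dots,I_c$ of size $l$. Choose $hc$ distinct words $\beta_{ij}$ of length $l$ in $b_1,b_2$, and put
\[
\mathsf a_i=\sum_{j=1}^c\beta_{ij}\otimes\omega_{I_j}\in\mathcal{A}_l\qquad(1\le i\le h).
\]
If $f$ is a nonzero homogeneous noncommutative polynomial of degree $j\le c$, then $f(\mathsf a_1,\dots,\mathsf a_h)\ne0$. Indeed, the coefficient of $\beta_{i_11}\beta_{i_22}\cdots\beta_{i_jj}\otimes(\omega_{I_1}\wedge\dots\wedge\omega_{I_j})$ in this element is the coefficient of $\zeta_{i_1}\cdots\zeta_{i_j}$ in $f$.

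Fix vertices $u\ne v$ of the same level. Since $3\mid l$, there is a path of arrows $u=v_0,v_1,\dots,v_l=v$ which never returns to $u$. For $a_1,\dots,a_l\in U$, the map $\psi$ sends the left-normed Lie bracket of $e_{v_0v_1}(a_1),\dots,e_{v_{l-1}v_l}(a_l)$ to $a_1\cdots a_l\,\epsilon_{uv}$. The same holds with $u$ and $v$ interchanged. So there are homogeneous Lie polynomials $y_i$ of degree $l$ with $\psi(y_i)=\mathsf a_i(\epsilon_{uv}+\epsilon_{vu})$. Taking the corresponding products of group commutators, we find $g_i\in\gamma_l(F)$ with $g_i-1\equiv y_i\pmod{\fm^{l+1}}$.

Define $F'\to N$ by sending $z_i$ to the image of $g_i$. The image of this map lies in $[N,N]$, and it suffices to show that every $z$ in its kernel maps to $1$ in $H$. If some $z$ does not, then the lowest nonzero homogeneous component $f$ of $z-1$ has degree $j\le c$. Substituting $g_i-1$ for $\zeta_i$ in $z-1$ gives an element of $J$, so $f(y_1,\dots,y_h)\in J_{jl}$. Its image under $\psi$ is
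\[
f(\mathsf a_1,\dots,\mathsf a_h)\,(\epsilon_{uv}+\epsilon_{vu})^j .
\]
This is nonzero and all of its terms are supported in $\Omega$, contrary to $(*)$.
\end{proof}

\section{Criterion for a long finite tower}

The results of Section~3 combine to give the following criterion.

\begin{theorem}\label{main}
Let $H$ be a finite $p$-group, let $\kappa>0$, and let $n$ be sufficiently large in terms of $H$ and $\kappa$. Let $G$ be a pro-$p$ group with an epimorphism $\rho\colon G\to E$ such that
\begin{itemize}
\item[(i)] $d(G)=98$,
\item[(ii)] $r(G)\le\kappa$, and
\item[(iii)] for each test triple $(g,g',j)$ there are $\tau,\varphi\in G$ and an integer $q$ with
\[
\rho(\tau)=g,\qquad\rho(\varphi)=g',\qquad v_p(q-1)=j,\qquad\varphi\tau\varphi^{-1}=\tau^q .
\]
\end{itemize}
Then $G$ is finite and $H$ is a section of $[G,G]$.
\end{theorem}

\begin{proof}
The subgroup $N=\rho^{-1}(Q)$ is normal of index $p^{2n}$ in $G$. So $N$ is finitely generated, and $P_2(N)$ is an open normal subgroup of $G$ contained in $\ker\rho$. We claim that $P_2(N)=\ker\rho$.

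Otherwise some normal subgroup of $G$ contains $P_2(N)$ and has index $p$ in $\ker\rho$. The quotient $\widetilde E$ by this subgroup is a central extension of $E$ by a group of order $p$, in which the preimage $\widetilde Q$ of $Q$ satisfies $P_2(\widetilde Q)=1$. Let $\tilde\tau,\tilde\varphi\in\widetilde E$ be the images of the elements that (iii) attaches to a test triple. If the triple comes from a test pair, then $\tilde\tau^{p^{n+1}}=1$ by \eqref{triple}, and $q\equiv1\pmod{p^{n+1}}$. Hence $\tilde\tau$ and $\tilde\varphi$ commute. If it comes from a test element of order $p^j$, then $\tilde\varphi$ is central. Hence $\tilde\tau^{q-1}=1$, and $\tilde\tau$ has order $p^j$. Lemma~\ref{central} now gives $d(\widetilde E)=99$, which contradicts (i).

Thus $N$ is a descendant of $Q$. It is finite by Proposition~\ref{finite}, and so is $G$. The Reidemeister--Schreier process gives a presentation of $N$ with $[G:N]\,r(G)$ relations, so $r(N)\le\kappa p^{2n}$. By Proposition~\ref{large}, the group $H$ is a section of $[N,N]\le[G,G]$.
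\end{proof}

We can now prove the result announced in the introduction. We write $\mathrm{F}_p^\infty(K)$ for the maximal unramified pro-$p$ extension of a number field $K$.

\begin{theorem}\label{fields}
Let $k$ be a number field of degree at least $26\,000$, and let $p$ be an odd prime dividing neither the class number nor the discriminant of $k$. Let $H$ be a finite $p$-group. For every sufficiently large $n$ there are a set $S$ of at most $13\,000$ tame primes of $k$ and a cyclic extension $K/k$ of degree $p^n$, unramified outside $S$, such that
\begin{itemize}
\item[(a)] $G_S(k)$ is finite and has $H$ as a section;
\item[(b)] $\Gal(\mathrm{F}_p^\infty(K)/K)$ is finite and has $H$ as a section.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\kappa=26\,000+u_k$, and let $n$ be large enough for Theorem~\ref{main}. We have $u_k\ge\frac12[k:\QQ]-1>12\,675$. By Lemma~\ref{primes}, we can attach to each test triple $(g,g',j)$ a tame prime $\fq$ with $v_p(N\fq-1)=j$, in such a way that the forms $\nu_\fq$ are linearly independent. Let $\Sigma$ be the set of these primes. By \eqref{local} and \eqref{triple}, there is a homomorphism $\rho_\fq\colon G_\fq\to E$ with $\tau_\fq\mapsto g$ and $\varphi_\fq\mapsto g'$. The images of these maps generate $E$, since the test elements include the set $Y$ of Lemma~\ref{split}.

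Proposition~\ref{realize} gives a set $S\supseteq\Sigma$ with $|S|=|\Sigma|+98\le13\,000$ and an epimorphism $\rho\colon G_S(k)\to E$. By Proposition~\ref{ranks} we have $d(G_S(k))\le|S|-|\Sigma|=98$, and equality holds because $d(E)=98$. The same proposition gives $r(G_S(k))\le|S|+u_k\le\kappa$. Condition (iii) holds with $q=N\fq$ and a suitable conjugate of the pair $(\tau_\fq,\varphi_\fq)$. So (a) follows from Theorem~\ref{main}.

For (b), let $\lambda\colon E\to\ZZ/p^n$ be the epimorphism with $\lambda(t_1)=\lambda(t_2)=1$ and $\lambda(x)=p^{n-1}$ for all $x\in X$. It exists because $E^{ab}=T\times M/sM$ and $X$ is a basis of $M/sM$. Let $K$ be the fixed field of $\ker(\lambda\rho)$.

By Definition~\ref{tests} and Proposition~\ref{realize}, each $\rho(\tau_\fq)$ with $\fq\in S$ is conjugate to a power of one of
\[
t_1,\qquad t_2,\qquad xt_1,\qquad x,\qquad x+x'\qquad(x,x'\in X).
\]
The first three have order $p^n$ and are sent by $\lambda$ to units. The last two have order $p$ and are sent to $p^{n-1}$ and $2p^{n-1}$. Thus $\lambda$ is injective on the image of every inertia group, and the fixed field of $\ker\rho$ is unramified over $K$.

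The field $\mathrm{F}_p^\infty(K)$ is a Galois pro-$p$ extension of $k$ unramified outside $S$. So $\Gamma=\Gal(\mathrm{F}_p^\infty(K)/k)$ is a quotient of $G_S(k)$, and we have just seen that $\rho$ factors through it. Hence $\Gamma$ satisfies (i) and (iii). The kernel of $G_S(k)\to\Gamma$ is the normal closure of the cyclic groups $\langle\tau_\fq\rangle\cap\Gal(k_S/K)$ for $\fq\in S$. It follows that $r(\Gamma)\le2|S|+u_k\le\kappa$. By Theorem~\ref{main}, the group $\Gamma$ is finite and $H$ is a section of $[\Gamma,\Gamma]$, which is contained in $\Gal(\mathrm{F}_p^\infty(K)/K)$.
\end{proof}

Derived length does not increase on passing to a section, and there are finite $p$-groups of every derived length. Together with Example~\ref{base}, this gives the following.

\begin{corollary}
For $k$ and $p$ as in Theorem~\ref{fields}, the finite tame ray $p$-class field towers of $k$ have unbounded length. So do the finite Hilbert $p$-class field towers of the cyclic $p$-extensions of $k$ with at most $13\,000$ ramified primes. Every odd prime $p$ admits such a field $k$.
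\end{corollary}

\begin{remark}
Some assumption on the class group is necessary, because $G_S(k)$ is infinite for every $S$ when $k$ has an infinite Hilbert $p$-class field tower. The degree of $k$ enters only through the inequality $u_k\ge12\,675$, and we have not tried to make this constant small. Our method does need many independent units, so it says nothing about $k=\QQ$. It also leaves open the question of Bartholdi and Bush on imaginary quadratic fields, since the degree of $K$ in (b) grows with $H$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnTs} I. V. Andozhskii and V. M. Tsvetkov, \emph{On a series of finite closed $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 278--290.

\bibitem{BaBu} L. Bartholdi and M. R. Bush, \emph{Maximal unramified $3$-extensions of imaginary quadratic fields and $\mathrm{SL}_2(\ZZ_3)$}, J. Number Theory \textbf{124} (2007), 159--166.

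\bibitem{Ba} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem{Bo} N. Boston, \emph{Galois groups of tamely ramified $p$-extensions}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 59--70.

\bibitem{BoEl} N. Boston and J. S. Ellenberg, \emph{Random pro-$p$ groups, braid groups, and random tame Galois groups}, Groups Geom. Dyn. \textbf{5} (2011), 265--280.

\bibitem{BoLG} N. Boston and C. R. Leedham-Green, \emph{Explicit computation of Galois $p$-groups unramified at $p$}, J. Algebra \textbf{256} (2002), 402--413.

\bibitem{DLN} C. Demarche, G. Lucchini Arteche and D. Neftin, \emph{The Grunwald problem and approximation properties for homogeneous spaces}, Ann. Inst. Fourier \textbf{67} (2017), 1009--1033.

\bibitem{GoSh} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

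\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory \textbf{18} (2024), 771--786.

\bibitem{Ha} D. Harari, \emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini}, Bull. Soc. Math. France \textbf{135} (2007), 549--564.

\bibitem{Ki} K.-S. Kim, \emph{Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem}, preprint (2026), arXiv:2609.22766.

\bibitem{KiSo} H. Kisilevsky and J. Sonn, \emph{On the minimal ramification problem for $\ell$-groups}, Compos. Math. \textbf{146} (2010), 599--606.

\bibitem{Ko} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, Berlin, 2002.

\bibitem{KrMc} S. Krsti\'c and J. McCool, \emph{Presenting $\mathrm{GL}_n(k\langle T\rangle)$}, J. Pure Appl. Algebra \textbf{141} (1999), 175--183.

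\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem{Ob} E. A. O'Brien, \emph{The $p$-group generation algorithm}, J. Symbolic Comput. \textbf{9} (1990), 677--698.

\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.

\bibitem{Sh} I. R. Shafarevich, \emph{Extensions with prescribed ramification points}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{18} (1963), 71--95.

\bibitem{Wa} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, New York, 1997.

\end{thebibliography}

\end{document}
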